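\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ft}{\F[t^{\pm1}]}
\newcommand{\Ht}[2]{H_{#1}^{\ve,\rho}(#2,\Ft)}
\newcommand{\Al}[2]{\Delta_{#1}^{\ve,\rho}(#2)}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Twisted Alexander Modules of Arrangement Complements\\ via the Cremona Transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
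We give a short proof of Elduque's theorem that the twisted Alexander modules of an essential affine hyperplane arrangement complement, for positive weights, are torsion below the middle degree. The same argument proves, and sharpens, her bound on the roots of the twisted Alexander polynomials. After inverting the coordinates, a Lefschetz hyperplane section can be placed arbitrarily close to the arrangement. There it is covered by round balls whose intersections carry circle actions. As applications, we recover the comparison of the complement with a punctured tubular neighborhood of the arrangement, and the formula for the first twisted Alexander polynomial of that neighborhood in the case of lines.
\end{abstract}

\section{Introduction}

Cogolludo and Florens \cite{CF} brought twisted Alexander polynomials to the study of plane curves. Maxim and Wong \cite{MW} treated hypersurfaces of any dimension that are transversal to the hyperplane at infinity, and obtained torsion theorems and restrictions on the roots.

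An affine arrangement can fail this transversality condition. Elduque \cite{El} showed that its twisted Alexander modules are nevertheless torsion below the middle degree, and that the roots are governed by the flats at finite distance. Her proof starts from a theorem of Kohno and Pajitnov \cite{KP}, which rests on uniform gradient estimates, the Orlik--Terao theorem on critical points, and Morse theory on a non-compact manifold with boundary. To locate the roots she adds a stratified tubular neighborhood, two spectral sequences, and results of \cite{MW}.

Nonresonance theorems offer another route. Libgober \cite{Li} gave a topological proof of such a theorem for the local systems attached to the Milnor fiber, working in a neighborhood of one projective hyperplane. Cohen, Dimca and Orlik \cite{CDO} extended it to all complex local systems using blow-ups and perverse sheaves; see \cite{DSY} for other coefficients. Their theorem, applied to the hyperplane at infinity, yields the torsion statement over $\C$. Its hypotheses involve flats at infinity, however, so it gives a different bound on the roots. For rank one complex local systems, Corollary~\ref{vanishing} below can be deduced from a recent criterion of Xie \cite[Theorem 1.4]{Xie}, proved with logarithmic de Rham complexes on a wonderful compactification.

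Davis, Januszkiewicz and Leary \cite[Theorem 5.3]{DJL} state a rank one vanishing theorem with conditions on the finite flats alone. They cover $\C^n$ by small convex sets, and then identify a row of the Mayer--Vietoris spectral sequence with constant-coefficient cochains on a pair of nerves. That row is a priori twisted by the monodromy, and we do not use this identification.

In this paper we prove the torsion theorem and the bound on the roots together, for every field and every representation. The main observation is that, in the coordinates $1/z_1,\dots,1/z_n$, a hyperplane far from the origin lies close to $\{z_1\cdots z_n=0\}$. The classical Lefschetz theorem can therefore replace \cite{KP}, and flats at infinity never appear. The remaining step uses only Euclidean balls and the Mayer--Vietoris sequence. The strategy of dominating the complement by an acyclic subspace is that of \cite{Li,MW,El}, and our balls are a special choice of the small convex sets of \cite{DJL}. What we add is the inversion of coordinates, and a choice of radii that makes every intersection of balls rotation invariant.

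\subsection{Setup}

Let $\cA=\{H_1,\dots,H_m\}$ be an arrangement of affine hyperplanes in $\C^n$, with union $H$ and complement $M$. Write $H_j=\{\xi_j=0\}$, where the affine function $\xi_j$ is scaled so that $|\xi_j(z)|=\dist(z,H_j)$. A \emph{flat} is a non-empty intersection of one or more of the $H_j$. We assume that $\cA$ is \emph{essential}, meaning that some flat is a point. We may then number the hyperplanes so that
\[
H_1\cap\dots\cap H_n \text{ is a point.}
\]

The \emph{rotation about a flat $X$} is the circle action $x+v\mapsto x+e^{i\theta}v$, where $x\in X$ and $v$ is orthogonal to $X$. It acts by isometries, fixes $X$ pointwise, and multiplies $\xi_j$ by $e^{i\theta}$ whenever $H_j\supset X$. The \emph{stratum} $X^\circ$ is obtained from $X$ by removing the hyperplanes that do not contain $X$.

\begin{defn}\label{loop}
Let $B$ be a ball centered on $X^\circ$ that meets only the hyperplanes containing $X$. The rotation about $X$ preserves $B\cap M$, and we write $\gamma_X$ for any of its orbits there.
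\end{defn}

Since $B\cap M$ and $X^\circ$ are connected, the free homotopy class of $\gamma_X$ in $M$ does not depend on the choices. Its homology class is the sum of the positive meridians $\gamma_{H_j}$ with $H_j\supset X$.

\subsection{Twisted Alexander modules and polynomials}

Fix a field $\F$, a finite dimensional $\F$-vector space $\V$, a representation $\rho\colon\pi_1(M)\to\GL(\V)$, and a homomorphism $\ve\colon\pi_1(M)\to\Z$ that is \emph{positive} on every meridian $\gamma_{H_j}$. Let $\cL_{\ve,\rho}$ be the local system with fiber $\Ft\otimes_\F\V$ and monodromy $\gamma\mapsto t^{\ve(\gamma)}\rho(\gamma)$.

\begin{defn}
The \emph{twisted Alexander modules} of $Y\subset M$ are $\Ht{i}{Y}=H_i(Y,\cL_{\ve,\rho})$. When $Y$ has finite homotopy type, the order of the torsion submodule is the \emph{twisted Alexander polynomial} $\Al{i}{Y}$, defined up to a unit.
\end{defn}

For each flat $X$ put
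\[
D_X=\det\bigl(t^{\ve(\gamma_X)}\rho(\gamma_X)-\Id\bigr).
\]
As $\ve(\gamma_X)>0$, this is a polynomial with constant term $\pm1$. In particular $D_X\ne0$.

\subsection{Two classical theorems}

Let $Y$ be the complement of an arbitrary algebraic hypersurface in $\C^n$. Apart from basic properties of singular homology, the proofs of Theorems~\ref{torsion} and~\ref{roots} use only the following facts, both found in \cite[Chapter 1, \S6]{Di}.

\begin{description}
\item[Affine dimension.] $Y$ has the homotopy type of a finite CW complex of dimension at most $n$.
\item[Lefschetz theorem \cite{HL}.] For all affine hyperplanes $\Lambda$ in a non-empty Zariski open set, the pair $(Y,Y\cap\Lambda)$ is $(n-1)$-connected. Consequently $H_i(Y\cap\Lambda,\cL)\to H_i(Y,\cL)$ is onto for $i\le n-1$ and every local system $\cL$ on $Y$.
\end{description}

\subsection{Overview of the results}

Section~\ref{stop} shows that the homology of $M$ below degree $n$ is carried by any neighborhood of uniform width of $H_1\cup\dots\cup H_n$. Section~\ref{stors} constructs such a neighborhood that is acyclic, and deduces the main theorem.

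\begin{theorem}[{\cite[\S3]{El}}]\label{torsion}
The $\Ft$-module $\Ht{i}{M}$ is torsion if $0\le i\le n-1$, free of rank $(-1)^n\dim_\F(\V)\,\chi(M)$ if $i=n$, and zero if $i>n$.
\end{theorem}

In Section~\ref{sroots} we read off the roots from the same proof. The bound in \cite[\S4.2]{El} is the product of the $D_X$ over all flats; we need only those contained in one of $H_1,\dots,H_n$.

\begin{theorem}\label{roots}
For $0\le i\le n-1$, the polynomial $\Al{i}{M}$ divides a power of
\[
D=\prod_{X\subset H_1\cup\dots\cup H_n}D_X ,
\]
where $X$ runs over flats. In particular, each of its zeros is a zero of some $D_X$.
\end{theorem}

Section~\ref{sapp}, which is not needed for these two theorems, treats the punctured tubular neighborhood of $H$.

\section{The topology of $M$ near the arrangement}\label{stop}

For $r>0$ let
\[
T_r=\{z\in M \mid \min_{1\le j\le n}|\xi_j(z)|<r\}.
\]

\begin{prop}\label{cremona}
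For every $r>0$ and every local system $\cL$ on $M$, the map $H_i(T_r,\cL)\to H_i(M,\cL)$ is onto for $i\le n-1$.
\end{prop}

\begin{proof}
The functions $\xi_1,\dots,\xi_n$ are affine coordinates on $\C^n$. Put $u_j=1/\xi_j$ for $j\le n$. For $k>n$, the function $g_k=u_1\cdots u_n\,\xi_k$ is a polynomial in $u$. Thus $u$ identifies $M$ with the complement in $\C^n$ of the hypersurface $u_1\cdots u_n\,g_{n+1}\cdots g_m=0$.

The hyperplanes to which the Lefschetz theorem applies are dense, so one of them has the form
\[
\Lambda=\{c_1u_1+\dots+c_nu_n=1\},\qquad |c_1|+\dots+|c_n|<r .
\]
On $M\cap\Lambda$ we have
\[
1\le\sum_{j\le n}\frac{|c_j|}{|\xi_j|}<\frac{r}{\min_{j\le n}|\xi_j|}.
\]
Hence $M\cap\Lambda\subset T_r$, and the surjection $H_i(M\cap\Lambda,\cL)\to H_i(M,\cL)$ factors through $H_i(T_r,\cL)$.
\end{proof}

\section{Torsion of the twisted Alexander modules}\label{stors}

We call a local system $\cL$ \emph{nonresonant} along a loop if its monodromy $\mu$ along that loop has $\mu-\Id$ invertible. This depends only on the free homotopy class of the loop. A space is \emph{$\cL$-acyclic} if its homology with coefficients in $\cL$ vanishes in all degrees, including $0$. The following lemma is standard.

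\begin{lem}\label{circle}
If the circle acts on a space $Y$, and $\cL$ is nonresonant along every orbit $\theta\mapsto e^{i\theta}y$, $0\le\theta\le2\pi$, then $Y$ is $\cL$-acyclic.
\end{lem}

\begin{proof}
The action is a homotopy from the identity of $Y$ to itself. Parallel transport along this homotopy is an automorphism $\mu$ of $\cL$, given at $y$ by the monodromy along the orbit of $y$. The prism operator is a chain homotopy between the maps that $\Id$ and $\mu$ induce on $C_*(Y,\cL)$. So $\mu-\Id$ induces zero on homology. Being an automorphism of $\cL$, it also induces an isomorphism.
\end{proof}

Let $N$ be a union of some of the hyperplanes of $\cA$, and let $\delta>0$. For $p\in N$, let $B_p$ be the open ball with center $p$ and radius
\[
r_p=\min\Bigl(\{\delta\}\cup\bigl\{\tfrac12\dist(p,H_j)\mid p\notin H_j\bigr\}\Bigr),
\]
where $H_j$ ranges over all of $\cA$. Set $U=\bigcup_{p\in N}B_p$.

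\begin{prop}\label{balls}
\leavevmode
\begin{enumerate}
\item If a local system $\cL$ on $M$ is nonresonant along $\gamma_X$ for every flat $X\subset N$, then $U\cap M$ is $\cL$-acyclic.
\item There is $r>0$ such that $U$ contains every $z$ with $\dist(z,N)<r$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $B$ be a non-empty intersection of finitely many of the balls. Let $B_q$ be one of smallest radius among them, and let $X\subset N$ be the intersection of the hyperplanes through $q$. If $B_p$ is another of these balls, then
\[
|p-q|<r_p+r_q\le 2r_p,
\]
so by the definition of $r_p$ every hyperplane through $q$ contains $p$. All the centers therefore lie on $X$, and the rotation about $X$ preserves $B$. The ball $B_q$ is as in Definition~\ref{loop}, so the rotation also preserves $B_q\cap M$, with orbits $\gamma_X$. By Lemma~\ref{circle}, $B\cap M$ is $\cL$-acyclic.

By the Mayer--Vietoris sequence and induction on the number of sets, every finite union of sets of the form $B\cap M$ is $\cL$-acyclic. Each cycle in $U\cap M$ has compact support, so it lies in such a union and bounds there.

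(2) Otherwise there are points $z_k\notin U$ with $\dist(z_k,N)\to0$. After passing to a subsequence, there are $J\subset\{1,\dots,m\}$ and $c>0$ such that $\xi_j(z_k)\to0$ for $j\in J$, and $|\xi_j(z_k)|\ge c$ for $j\notin J$. Some $H_j$ with $j\in J$ lies in $N$. The affine map $(\xi_j)_{j\in J}$ has closed image, so it takes the value $0$. Hence $X=\bigcap_{j\in J}H_j$ is a flat in $N$.

Let $p_k$ be the orthogonal projection of $z_k$ to $X$. The linear part of $(\xi_j)_{j\in J}$ is injective on the vectors orthogonal to $X$, so $|z_k-p_k|\to0$. For large $k$ it follows that $r_{p_k}\ge\min(\delta,c/4)$, and then that $z_k\in B_{p_k}$. This is a contradiction.
\end{proof}

\begin{cor}\label{vanishing}
If a local system $\cL$ on $M$ is nonresonant along $\gamma_X$ for every flat $X\subset H_1\cup\dots\cup H_n$, then $H_i(M,\cL)=0$ for $i\le n-1$.
\end{cor}

\begin{proof}
Take $N=H_1\cup\dots\cup H_n$ and $\delta=1$. For small $r$, the surjection of Proposition~\ref{cremona} factors through $H_i(U\cap M,\cL)=0$.
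\end{proof}

\begin{proof}[Proof of Theorem~\ref{torsion}]
Let $D\neq0$ be the product in Theorem~\ref{roots}. Each of its factors $D_X$ is a unit in $\Ft[1/D]$, so the local system $\cL_{\ve,\rho}[1/D]$ satisfies the hypothesis of Corollary~\ref{vanishing}. Since localization is exact,
\begin{equation}\label{local}
\Ht{i}{M}[1/D]=0\qquad\text{for } i\le n-1 .
\end{equation}
These modules are therefore torsion.

A finite CW model of $M$ of dimension at most $n$ computes $\Ht{*}{M}$ by a complex of finitely generated free $\Ft$-modules in degrees $0,\dots,n$, with Euler characteristic $\dim_\F(\V)\chi(M)$. The homology vanishes above degree $n$. In degree $n$ it is a submodule of a free module over a principal ideal domain, hence free. All other homology modules have rank zero, so its rank is $(-1)^n\dim_\F(\V)\chi(M)$.
\end{proof}

\section{Roots of the twisted Alexander polynomials}\label{sroots}

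\begin{proof}[Proof of Theorem~\ref{roots}]
Let $i\le n-1$. The module $\Ht{i}{M}$ is a finite direct sum of cyclic modules. By \eqref{local}, the order of each summand divides a power of $D$. So does the product of these orders, which is $\Al{i}{M}$.
\end{proof}

\begin{rem}
In \cite{El}, the factor attached to the stratum $X^\circ$ is defined using a positive meridian of the hyperplane at infinity in a normal slice to $X^\circ$. That loop is $\gamma_X^{-1}$ up to conjugation. Since $\mu^{-1}-\Id=-\mu^{-1}(\mu-\Id)$, the factor equals $D_X$ up to a unit. Thus Theorem~\ref{roots} contains the bound of \cite[\S4.2]{El}.
\end{rem}

\begin{rem}
Positivity of $\ve$ served only to ensure that $D\ne0$. Both theorems hold whenever $\ve(\gamma_X)\ne0$ for all flats $X\subset H_1\cup\dots\cup H_n$. Any $n$ hyperplanes meeting in a single point can be used as $H_1,\dots,H_n$.
\end{rem}

\section{Applications}\label{sapp}

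\subsection{The punctured tubular neighborhood}

Let $W$ be a stratified tubular neighborhood of $H$ as in \cite[\S2]{El}. It is a union of small balls around the $0$-dimensional strata and successively thinner tubes around the higher strata. Put $W^*=W\setminus H$. We use two features of this construction, which are used in the same way in \cite{El}. First, $W$ contains all points within some fixed positive distance of $H$. Second, shrinking the radii gives neighborhoods $W'\subset W$ within any prescribed distance of $H$, such that $W'\setminus H\hookrightarrow W^*$ is a homotopy equivalence.

Here we need the neighborhood form of the Lefschetz theorem \cite[Part II, \S1.2]{GM}. Let $Y\subset\C\mathbb{P}^m$ be a smooth, connected, locally closed subvariety of dimension $n$, and let $\Lambda_\eta$ be the Fubini--Study $\eta$-neighborhood of any hyperplane. Then $(Y,Y\cap\Lambda_\eta)$ is $(n-1)$-connected for all small $\eta>0$.

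\begin{theorem}[{\cite[\S\S2--3]{El}}]\label{tube}
The pair $(M,W^*)$ is $(n-1)$-connected; equivalently, up to homotopy, $M$ is built from $W^*$ with cells of dimension at least $n$. All the modules $\Ht{i}{W^*}$ are torsion. Moreover $\Al{i}{M}=\Al{i}{W^*}$ for $i<n-1$, and $\Al{n-1}{M}$ divides $\Al{n-1}{W^*}$.
\end{theorem}

\begin{proof}
Embed $M$ in $\C^m\subset\C\mathbb{P}^m$ by $(1/\xi_1,\dots,1/\xi_m)$, the reciprocal map familiar from \cite{PS}. The neighborhoods of the hyperplane at infinity cut out the sets
\[
E=\Bigl\{z\in M\ \Big|\ \sum_{j=1}^m|\xi_j(z)|^{-2}>C\Bigr\}.
\]
For large $C$, the pair $(M,E)$ is $(n-1)$-connected and $E\subset W^*$. We finish with the sandwich argument of \cite{El}. Choose $W'$ with $W'\setminus H\subset E$. Then $\pi_i(E)\to\pi_i(W^*)$ is onto for all $i$. Its composite with $\pi_i(W^*)\to\pi_i(M)$ is bijective for $i<n-1$ and onto for $i=n-1$, so $\pi_i(W^*)\to\pi_i(M)$ has these properties too.

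Next, Proposition~\ref{balls} with $N=H$ and small $\delta$ gives $W'\subset U\subset W$ for a suitable $W'$. The set $U\cap M$ is acyclic for $\cL_{\ve,\rho}\otimes\F(t)$, and its homology surjects onto that of $W^*$. Hence the modules $\Ht{i}{W^*}$ are torsion. By connectivity they map isomorphically to $\Ht{i}{M}$ for $i<n-1$, and surjectively for $i=n-1$. Taking orders completes the proof.
\end{proof}

\subsection{Line arrangements}

For $n=2$, Theorem~\ref{tube} also bounds the multiplicities of the roots. The decomposition used below is that of \cite[\S4.1]{El}, which follows \cite{CF}. We include the count for completeness, and do not revisit the refinement given there for lines without parallels.

\begin{cor}
Let $n=2$. Let $P_1,\dots,P_s$ be the singular points of $H$, let $d_k$ be the number of lines through $P_k$, and let $s_j$ be the number of singular points on $H_j$. Then $\Al{1}{M}$ divides
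\[
\Al{1}{W^*}=\Al{0}{M}\prod_{k=1}^sD_{P_k}^{\,d_k-2}\prod_{j=1}^mD_{H_j}^{\,s_j-1},
\]
and $\Al{0}{M}$ divides $\gcd_j D_{H_j}$.
\end{cor}

\begin{proof}
For $Y\subset M$ of finite homotopy type with torsion Alexander modules, put $\tau(Y)=\prod_i\Al{i}{Y}^{(-1)^{i+1}}$. Orders multiply in exact sequences, so $\tau(Y\cup Y')\,\tau(Y\cap Y')=\tau(Y)\,\tau(Y')$ for open sets of this kind. Suppose $Y\simeq S^1\times\Gamma$, with $\Gamma$ a finite graph and circle factor $\gamma_X$. Filter $Y$ by the skeleta of $\Gamma$. Each vertex contributes $D_X^{-1}$ and each edge contributes $D_X$, so $\tau(Y)=D_X^{-\chi(\Gamma)}$.

The punctured ball at $P_k$ has this form, with $X=P_k$ and $\chi(\Gamma)=2-d_k$. So does the punctured tube along $H_j$, with $X=H_j$ and $\chi(\Gamma)=1-s_j$. Their overlaps have $\Gamma=S^1$. Hence
\[
\tau(W^*)=\prod_kD_{P_k}^{\,d_k-2}\prod_jD_{H_j}^{\,s_j-1}.
\]
The space $W^*$ is homotopy equivalent to the connected non-compact $3$-manifold $\partial W$, and thus to a $2$-complex. Its second Alexander module is both torsion and torsion-free, so $\tau(W^*)=\Al{1}{W^*}/\Al{0}{W^*}$. Now apply Theorem~\ref{tube}. Finally, $\Ht{0}{M}$ is a quotient of the cokernel of $t^{\ve(\gamma_{H_j})}\rho(\gamma_{H_j})-\Id$, which has order $D_{H_j}$.
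\end{proof}

\end{document}
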